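\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\hdim}{\operatorname{hdim}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sw}{\'Swi\k{a}tkowski}

\title{\textbf{Salvetti Complexes and the Homotopy Dimension of Configuration Spaces of Polyhedra}}
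\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cellular stratified spaces grew out of a search for small combinatorial models of configuration spaces, in the spirit of the Salvetti complex. We construct such a model for every finite polyhedral complex, and we study how small a model can be.

To a compact $n$-dimensional polyhedron $X$ we attach a topological invariant $c(X)$, defined by tensor powers of the sheaf of local $n$-cycles. We prove that the configuration space of $k$ points in $X$ has homological dimension at most $(n-1)k+c(X)$, for arbitrary local coefficients, and that for every $X$ this is the least constant valid for all $k$. Equality holds for all large $k$ when $X$ has an essential point with non-bounding link. This extends the theorem of Ghrist and \Sw{} from graphs to all dimensions.
\end{abstract}

\tableofcontents

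\section{Introduction}

The symmetric group $\Sigma_k$ acts freely on the configuration space
\[
\Conf_k(X)=\{(z_1,\dots,z_k)\in X^k \mid z_a\ne z_b \text{ for } a\ne b\}.
\]
Tamaki's theory of cellular stratified spaces \cite{Tam} was motivated by the first part of the following problem, which is Problem 1.1 there. The second part measures the quality of a solution.

\begin{problem}\label{problem}
Find a finite complex in $\Conf_k(X)$ which is a $\Sigma_k$-equivariant deformation retract, by a construction that generalizes the Salvetti complex of the braid arrangement. What is the least possible dimension of a model for $\Conf_k(X)$?
\end{problem}

For a space $Y$, let $\hdim Y$ be the largest $i$ such that $H_i(Y;M)\ne0$ for some local system $M$. No complex of dimension less than $\hdim\Conf_k(X)$ is homotopy equivalent to $\Conf_k(X)$. If $X$ is a compact polyhedron and this number is at least $3$, there is a finite equivariant model of exactly this dimension (Lemma \ref{wall}). So the second question asks for $\hdim\Conf_k(X)$.

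\subsection{Known Models}

We begin with the cases that are understood.

\begin{example}
The Salvetti complex and its higher versions \cite{Sal,BZ,DS} are equivariant deformation retracts of $\Conf_k(\R^n)$ of dimension $(n-1)(k-1)$. Their cells are dual to the cells of Fox and Neuwirth \cite{FoN}. For other $n$-manifolds, bounds of the form $(n-1)k+\text{constant}$ follow from the fibrations of Fadell and Neuwirth \cite{FaN} or from duality; see Kallel \cite{Kal}.
\end{example}

\begin{example}
Let $X$ be a connected graph with $b\ge1$ essential vertices, that is, vertices of valence at least $3$. Ghrist \cite{Ghr} and \Sw{} \cite{Swi} proved that $\Conf_k(X)$ has a model of dimension at most $b$, and \Sw{} showed that this is optimal for $k\ge 2b$. The upper bound was recovered from totally normal cellular stratified spaces in \cite{FMT}.
\end{example}

\begin{example}
Let $X$ be an arbitrary finite simplicial complex. Gal \cite{Gal} computed the Euler characteristic of $\Conf_k(X)$. Low-dimensional homotopy groups were studied in \cite{AP,KS}, and spectral sequences for the homology were constructed by Tosteson \cite{Tos} and Petersen \cite{Pet}. Wiltshire-Gordon \cite{WG} gave an explicit equivariant simplicial model, without addressing minimal dimension.
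\end{example}

For singular $X$ the forgetful maps are not fibrations and Poincar\'e duality fails. As far as we know, no analogue of the Ghrist--\Sw{} theorem was available in dimension $n\ge2$.

\subsection{Statements of Results}

Our first result answers the first part of Problem \ref{problem}.

\begin{theorem}[Theorem \ref{spine}]\label{mainA}
Let $X$ be a finite Euclidean polyhedral complex, or the complement of a subcomplex in one. Suppose that $X$ has dimension $n\ge1$ and contains $V$ vertices. Then $\Conf_k(X)$ contains a finite simplicial complex of dimension at most $(n-1)k+V$ as a $\Sigma_k$-equivariant strong deformation retract.
\end{theorem}

Up to homotopy, this complex is assembled from explicit cones. For an open cube they are the cells of the Salvetti complex. For a graph they are the products of stars from which \Sw's complex is made.

The number $V$ is not a topological invariant, and we have to find out what replaces the number of essential vertices. Let $X$ be a compact polyhedron of dimension $n\ge1$ and let $p$ be a prime. Let $\cO$ be the sheaf on $X$ with stalks $\cO_x=H_n(X,X\setminus x;\F_p)$.

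\begin{definition}[Definition \ref{essential}]
A subset of $X$ is \emph{$p$-essential} if it is the support of a nonzero global section of $\cO^{\otimes j}$ for some $j\ge1$. Let $c_p(X)$ be the number of minimal $p$-essential sets, and put $c(X)=\max_p c_p(X)$.
\end{definition}

A single point is $p$-essential exactly when its link carries nonzero mod $p$ cycles of dimension $n-1$ that have no point in common. In a graph these are the essential vertices. A closed connected manifold has $c=1$, and a compact connected manifold with nonempty boundary has $c=0$.

\begin{theorem}[Theorems \ref{upper} and \ref{attained}]\label{mainB}
For every compact polyhedron $X$ of dimension $n\ge1$ and every $k\ge0$,
\begin{equation}\label{bound}
\hdim\Conf_k(X)=\hdim\big(\Conf_k(X)/\Sigma_k\big)\le (n-1)k+c(X).
\end{equation}
Moreover,
\[
\max_{k\ge0}\big(\hdim\Conf_k(X)-(n-1)k\big)=c(X).
\]
\end{theorem}

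\begin{theorem}[Theorem \ref{stable}]\label{mainC}
Choose $p$ with $c_p(X)=c(X)$, and let $P$ consist of one point from each minimal $p$-essential set. Suppose that there is a $p$-essential point whose link $L$ induces a nonzero map
\[
\widetilde H_{n-1}(L;\F_p)\longrightarrow \widetilde H_{n-1}(X\setminus P;\F_p).
\]
Then $\hdim\Conf_k(X)=(n-1)k+c(X)$ for all sufficiently large $k$.
\end{theorem}

Here the link is taken in a small neighborhood of the point. The condition on it holds automatically if $H_n(X;\F_p)=0$. It also holds if every vertex of a triangulation is $p$-essential, and then the complex of Theorem \ref{mainA} has the least possible dimension for large $k$. The following values are obtained in \S\ref{examples}.
\[
\begin{array}{l|l|l}
X & \hdim\Conf_k(X) & \text{range}\\ \hline
n\text{-skeleton of a simplex with } V\ge 2n+3 \text{ vertices} & (n-1)k+V & k\ge 2V\\
\text{thick $2$-complex with $V$ vertices} & k+V & k\gg0\\
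\text{connected compact curve with } \delta\ge2 \text{ nodes} & k+\delta & k\ge2\delta\\
\text{dunce hat} & k+1 & k\ge2
\end{array}
\]

The primes in the definition of $c(X)$ are needed (Example \ref{primes}). The condition on the link cannot be dropped (Example \ref{bouquet}), and we do not determine the eventual value of $\hdim\Conf_k(X)$ for every $X$ outside Theorem \ref{mainC}. The slope $n-1$, however, is always correct (Remark \ref{slope}).

The idea of studying configuration spaces through tensor powers of the dualizing complex is taken from Petersen \cite{Pet}; see also \cite{Tos}. Extending work of Knudsen \cite{Knu}, he expresses their homology with constant coefficients as Lie algebra homology. That description suggested the definition of $c(X)$, although our proofs do not use it.

\subsection{Organization}

\begin{itemize}
\item In \S\ref{salvetti} we define Fox--Neuwirth cells for a polyhedral complex and prove Theorem \ref{mainA}.
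\item Essential sets are introduced in \S\ref{essential_sets}.
\item The inequality \eqref{bound} is proved in \S\ref{upper_bound}.
\item In \S\ref{lower_bound} we construct homology classes of top degree, which completes the proofs of Theorems \ref{mainB} and \ref{mainC}.
\item Examples are collected in \S\ref{examples}.
\end{itemize}
Two appendices recall standard material: compactly supported cohomology in Appendix \ref{sheaves}, and homological dimension in Appendix \ref{dimension}.

\section{A Salvetti Complex for Polyhedra}\label{salvetti}

In this section $\overline X\subset\R^N$ is a finite polyhedral complex and $X$ is the complement of a possibly empty subcomplex. The \emph{cells} of $X$ are the relatively open faces contained in it. We write $n\ge1$ for the dimension of $X$ and $V$ for its number of $0$-cells. Fix affine coordinates on each cell.

\subsection{Fox--Neuwirth Cells}

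\begin{definition}
Two configurations $z,z'\in\Conf_k(X)$ have the same \emph{type} if
\begin{enumerate}
\item for each $a$, the points $z_a$ and $z'_a$ lie in the same cell $e(a)$, and
\item whenever $a\ne b$ and $e(a)=e(b)$, the first nonzero coordinates of $z_a-z_b$ and of $z'_a-z'_b$ have the same index and the same sign.
\end{enumerate}
The set of all configurations of one type is a \emph{Fox--Neuwirth cell}. For such a cell $C$ put $\kappa(C)=(\sum_a\dim e(a),\dim C)$, and order these pairs lexicographically.
\end{definition}

\begin{lemma}\label{cells}
\begin{enumerate}
\item The Fox--Neuwirth cells are relatively open convex polytopes, and $\Sigma_k$ permutes them freely.
\item If $C$ has $j_e$ points in the cell $e$, then
\[
\dim C\ \ge\sum_{e:\,j_e\ge1}(j_e+\dim e-1)\ \ge\ k-V.
\]
\item If $C'\ne C$ meets the closure of $C$, then $\kappa(C')<\kappa(C)$.
\end{enumerate}
\end{lemma}

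\begin{proof}
The cell $C$ is cut out of $\prod_a e(a)$ by linear equations and strict linear inequalities. The type determines the lexicographic order of the points in each cell, so the stabilizer of $C$ is trivial.

Let $m_i(e)$ be the number of distinct vectors obtained by truncating the points in $e$ to their first $i$ coordinates. Then $\dim C=\sum_e\sum_{i=1}^{\dim e}m_i(e)$. For an occupied cell of positive dimension, all $m_i(e)$ are positive and the last one is $j_e$. An occupied vertex has $j_e=1$. This gives (2).

For (3), we may assume that $C'$ lies in the same product $\prod_a e(a)$ as $C$, since otherwise the first entry of $\kappa$ drops. The equations of $C$ persist in its closure, so no $m_i(e)$ increases. If none decreases, then no strict inequality has become an equation, and $C'=C$.
\end{proof}

\begin{remark}
We do not record the relative position of points in different cells. This keeps the model small. It also means that the closure of a Fox--Neuwirth cell need not be a union of such cells, so the face categories of \cite{Tam} do not apply directly. We shall refine the decomposition, pass to the dual complex, and collapse what the refinement has added.
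\end{remark}

\subsection{Collapsing the Dual Complex}

We use two facts from PL topology \cite{RS,Zee}. A collapse of a triangulated polyhedron onto a subcomplex becomes simplicial after subdivision, and its elementary steps can then be arranged in order of decreasing dimension. Also, regular neighborhoods in a polyhedron are unique up to ambient PL homeomorphism. We further use the theorem of Adiprasito and Benedetti \cite{AB} that the second barycentric subdivision of any linear triangulation of a convex polytope is shellable.

The next lemma is a familiar one.

\begin{lemma}\label{trail}
Suppose that a compact polyhedron $A$ collapses to a polyhedron of dimension at most $m$. If $\Lambda\subset A$ is a subpolyhedron of dimension less than $m$, then $A\cup_\Lambda\mathrm{Cone}(\Lambda)$ also collapses to dimension at most $m$.
\end{lemma}

\begin{proof}
Triangulate $A$ so that $\Lambda$ is a subcomplex and the collapse is simplicial, in order of decreasing dimension. Perform only the steps that remove a simplex of dimension greater than $m$. They do not touch the $(m-1)$-skeleton, so they remain valid after the cone is attached.
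\end{proof}

\begin{theorem}\label{spine}
Let $m=nk-\min_C\dim C$, so that $m\le(n-1)k+V$. Then $\Conf_k(X)$ contains a finite simplicial complex $Z$ of dimension at most $m$ as a $\Sigma_k$-equivariant strong deformation retract. Up to equivariant homotopy equivalence, $Z$ is obtained by successively attaching one cone for each Fox--Neuwirth cell $C$, with base
\[
\Lambda_C=S^{\,\sum_a\dim e(a)-\dim C-1}*\Lk(e(1))*\dots*\Lk(e(k)).
\]
\end{theorem}

\begin{proof}
\emph{The dual complex.} Cut $\overline X^k$ by a finite $\Sigma_k$-invariant hyperplane arrangement so that every Fox--Neuwirth cell is a union of open faces. Let $T$ be the third barycentric subdivision of the result. By \cite{AB}, the triangulation induced on the closure of each Fox--Neuwirth cell is shellable.

Let $\cP$ be the poset of simplices of $T$ whose interiors lie in $\Conf_k(X)$. It is upward closed, because $\Conf_k(X)$ is open in $\overline X^k$. Its order complex $K=|\cP|$ is a full subcomplex of the barycentric subdivision of $T$. The usual linear homotopy makes $K$ an equivariant strong deformation retract of $\Conf_k(X)$. For $\sigma\in\cP$, let
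\[
D(\sigma)=|\cP_{\ge\sigma}|=\hat\sigma*|\cP_{>\sigma}|
\]
be the dual cone. Its base is the barycentric subdivision of $\Lk(\sigma,T)$.

Each $D(\sigma)$ is disjoint from its translates. Indeed, if $\sigma$ and $g\sigma$ are faces of one simplex of an invariant barycentric subdivision, then $g$ fixes $\sigma$ pointwise, so $g=1$.

\emph{An ordering of $\cP$.} Let $F_1,\dots,F_s$ be a shelling of $\overline C$. For $t\ge2$, let $R_t$ be the set of vertices $u$ of $F_t$ such that the facet $F_t\setminus u$ lies in $F_1\cup\dots\cup F_{t-1}$. All the partial unions are balls, and $\emptyset\ne R_t\ne F_t$. The simplices that become interior when $F_t$ is added form the interval $[F_t\setminus R_t,F_t]$. Fix $u\in R_t$, and divide this interval into pairs $\sigma<\tau=\sigma\cup\{u\}$.

List the simplices in $C$ as follows: first $F_1$, and then, for $t=2,\dots,s$, the pairs of the $t$-th interval in order of decreasing dimension. Do this equivariantly, taking the orbits of Fox--Neuwirth cells in order of decreasing $\kappa$. By Lemma \ref{cells}(3), the set $\cU$ of simplices listed at any stage is upward closed. We examine how $|\cU|$ grows.

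\emph{Adding $F_1$} attaches the cone $D(F_1)$ along its base. The base is $\Lk(F_1,T)\cong\Lambda_C$, which has dimension at most $nk-\dim C-1<m$.

\emph{Adding a pair} $\sigma<\tau=\sigma\cup\{u\}$ attaches $D(\sigma)$ along $E=|\cP_{>\sigma}\setminus\{\tau\}|$. We claim that $D(\sigma)$ collapses onto $E$. We have
\[
D(\sigma)=(\hat\sigma*E)\cup(\hat\sigma*\hat\tau*|\cP_{>\tau}|).
\]
Pairing $\hat\tau*\gamma$ with $\hat\sigma*\hat\tau*\gamma$, for all possibly empty simplices $\gamma$ of $|\cP_{>\tau}|$, collapses this onto $\hat\sigma*E$. A cone on a collapsible polyhedron collapses onto its base, so it remains to show that $E$ is collapsible.

The interiors of $\sigma$ and $\tau$ lie in the same open face $\prod_ae(a)$. Near a point of this face, $\overline X^k$ is invariant under small translations parallel to it. Hence the normal cone of $\sigma$ is the product of a polyhedral cone with the line in the direction of $u$. It follows that $\Lk(\sigma,T)$ is PL homeomorphic to a suspension, with $u$ as a pole. Now $E$ is the complement of the open star of $u$ in the barycentric subdivision of this link. By uniqueness of regular neighborhoods, $E$ is PL homeomorphic to a cone, and so it is collapsible.

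\emph{Conclusion.} Since the dual cones embed in $K/\Sigma_k$, this polyhedron is built from the empty set by inverse collapses and by attaching one cone on $\Lambda_C$ for each orbit of cells $C$. By Lemma \ref{trail} and induction, it collapses to a polyhedron of dimension at most $m$. Let $Z$ be the preimage of this polyhedron in $K$. The deformation retraction lifts equivariantly.
\end{proof}

\begin{example}
If $X$ is an open $n$-cube, then $m=(n-1)(k-1)$ and the cone for $C$ is a disk whose dimension is the codimension of $C$. These are the cells of the Salvetti complex. If $X$ is a graph, the cone for $C$ is the product of the stars of the occupied vertices.
\end{example}

\section{Essential Sets}\label{essential_sets}

From now on $X$ is a finite simplicial complex of dimension $n\ge1$. We subdivide freely, so any given finite subset may be assumed to consist of vertices. The letter $\F$ denotes $\Q$ or $\F_p$.

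\subsection{The Sheaf of Local Cycles}

Let $\cO=\cO_\F$ be the sheaf with stalks $H_n(X,X\setminus x;\F)$. It is constant on each open simplex $\sigma$. Its stalk $\cO(\sigma)$ is the space of linear combinations of $n$-simplices containing $\sigma$ whose boundary involves no simplex containing $\sigma$. For $\sigma<\tau$, the map $\rho:\cO(\sigma)\to\cO(\tau)$ forgets the $n$-simplices that do not contain $\tau$.

A section of $\cO^{\otimes j}$ is a family of tensors $\xi_\sigma\in\cO(\sigma)^{\otimes j}$ compatible with the maps $\rho^{\otimes j}$. Its support is a subcomplex. The sections of $\cO$ itself are the $n$-cycles of $X$.

\begin{definition}\label{essential}
A \emph{$p$-essential set} is the support of a nonzero section of $\cO_{\F_p}^{\otimes j}$ for some $j\ge1$. We write $c_p(X)$ for the number of minimal $p$-essential sets, and $c(X)=\max_pc_p(X)$.

A finite set $P\subset X$ is an \emph{$\F_p$-transversal} if it meets every $p$-essential set. It is a \emph{$\Q$-transversal} if it is an $\F_p$-transversal for infinitely many $p$.
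\end{definition}

\begin{lemma}\label{transversal}
A $p$-essential set contains every minimal $p$-essential set that it meets. In particular, the minimal ones are disjoint, and $c(X)$ is at most the number of vertices. For every $\F$ there is an $\F$-transversal with at most $c(X)$ points.
\end{lemma}

\begin{proof}
The support of $\xi\otimes\xi'$ is the intersection of the supports of $\xi$ and $\xi'$. So a nonempty intersection of $p$-essential sets is $p$-essential, which proves the first claim. One vertex from each minimal $p$-essential set gives an $\F_p$-transversal. There are only finitely many sets of vertices, so one of them occurs for infinitely many $p$.
\end{proof}

For a vertex $v$ with link $L$, we identify $\cO_v$ with the space of reduced $(n-1)$-cycles of $L$. Such a cycle maps to zero on the edge $vw$ exactly when its support misses $w$.

\begin{lemma}\label{points}
For a vertex $v$ and $\F=\F_p$, the following are equivalent.
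\begin{enumerate}
\item The set $\{v\}$ is $p$-essential.
\item We have $\cO_v\ne0$, and $\cO_v\to\cO(e)$ has a nonzero kernel for every edge $e$ at $v$.
\item There are nonzero cycles $u_1,\dots,u_j\in\cO_v$, with $j\ge1$, whose supports in $L$ have no common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Tensor powers of an injective map are injective, so (1) implies (2). Choosing a nonzero element of each kernel gives (3). Given (3), the tensor $u_1\otimes\dots\otimes u_j$ is a section supported at $v$.
\end{proof}

\begin{example}
In a graph, the minimal essential sets are the vertices of valence at least $3$ and the components homeomorphic to a circle. In a compact manifold they are the closed components.
\end{example}

\subsection{Twisted Sections}

Local coefficients produce more sections, but their supports still contain essential sets.

\begin{lemma}\label{untwist}
Let $Y$ be the complement of a set of vertices in $X$, and let $W$ be a local system of $\F$-vector spaces on $Y$, of any rank. Suppose that $H^0_c(Y;\cO^{\otimes j}\otimes W)\ne0$ for some $j\ge1$. If $\F=\F_p$, then $Y$ contains a $p$-essential set. If $\F=\Q$, then $Y$ contains a set which is $p$-essential for all but finitely many $p$.
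\end{lemma}

\begin{proof}
Let $\xi$ be a nonzero section with compact support. The support is a subcomplex of $X$ contained in $Y$. For an open simplex $\sigma\subset Y$, let $U_\sigma\subset\cO(\sigma)$ be the smallest subspace such that $\xi_\sigma\in U_\sigma^{\otimes j}\otimes W_\sigma$. For $\sigma<\tau$ we have $U_\tau\subset\rho(U_\sigma)$, with equality if $\rho$ is injective on $U_\sigma$.

Let $r\ge1$ be the largest dimension of any $U_\sigma$. The simplices with $\dim U_\sigma=r$ form a subcomplex $S\subset Y$. For $\sigma$ in $S$, choose a basis $u_1,\dots,u_r$ of $U_\sigma$ and put
\[
\eta_\sigma=\sum_{g\in\Sigma_r}\operatorname{sgn}(g)\,u_{g(1)}\otimes\dots\otimes u_{g(r)}\ \ne0 .
\]
For $\sigma<\tau$ these tensors have two properties.
\begin{itemize}
\item[(a)] If $\tau$ is in $S$, then $\rho^{\otimes r}\eta_\sigma$ is a nonzero multiple of $\eta_\tau$, since $\rho:U_\sigma\to U_\tau$ is an isomorphism.
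\item[(b)] If $\tau$ is not in $S$, then $\rho^{\otimes r}\eta_\sigma=0$, since $\rho$ is not injective on $U_\sigma$.
\end{itemize}
Over $\F_p$, every nonzero scalar has $(p-1)$-st power $1$. So the tensors $\eta_\sigma^{\otimes(p-1)}$ form a section of $\cO^{\otimes r(p-1)}$ with support $S$.

Over $\Q$, rescale each $\eta_\sigma$ to a primitive integral tensor. The multiples in (a) are then nonzero integers. The integral local cycles form a direct summand of the group of chains, so $\eta_\sigma$ has a nonzero reduction in $\cO_{\F_p}(\sigma)^{\otimes r}$. If $p$ divides none of the finitely many multiples, these reductions satisfy (a) and (b), and we conclude as before.
\end{proof}

\section{The Upper Bound}\label{upper_bound}

Let $G$ be a sheaf of $\F$-vector spaces on $Y$. We say that $(Y,G)$ \emph{vanishes below $r$} if $H^i_c(Y;G\otimes M)=0$ for all $i<r$ and all local systems $M$ of $\F$-vector spaces. The formal properties of this notion are listed in Lemma \ref{formal}. The main step of this section is to show that $(\Conf_r(X\setminus P),\cO^{\boxtimes r})$ vanishes below $r$ when $P$ is a transversal.

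\subsection{Extending Local Systems over the Diagonals}

Results related to the following lemma can be found in \cite{AP,KS}.

\begin{lemma}\label{extend}
Let $Y$ be the complement of a set of vertices in a finite, connected, pure $n$-dimensional simplicial complex whose vertex links are connected, where $n\ge2$. If $n=2$, assume that some edge lies in at least three triangles. Then every local system on $\Conf_r(Y)$ extends to $Y^r$.
\end{lemma}

\begin{proof}
Stratify $Y^r$ by the partition of $\{1,\dots,r\}$ into blocks $B$ of equal coordinates, together with the open simplex $\sigma_B$ that contains each block. Put $d_B=\dim\sigma_B$ and $L_B=\Lk(\sigma_B)$. A stratum has dimension $d=\sum_Bd_B$. Near one of its points, $Y^r$ is the product of $\R^d$ with the open cone on
\[
\Lambda=\mathop{\ast}_B\Lambda_B,\qquad \Lambda_B=S^{\,d_B(|B|-1)-1}*L_B^{*|B|},
\]
and all other nearby strata have larger dimension. We extend the local system over the strata outside $\Conf_r(Y)$ by direct image, in order of decreasing dimension. The result is again a local system provided that $\Lambda$ is connected and the monodromy on $\Lambda$ is trivial.

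Take a block with $|B|\ge2$.
\begin{itemize}
\item If $d_B=0$, then $\Lambda_B$ is a join of at least two nonempty connected complexes.
\item If $0<d_B<n$, then $\Lambda_B$ is a join of at least three nonempty complexes.
\item If $d_B=n$, then $\Lambda_B=S^{n(|B|-1)-1}$.
\end{itemize}
So $\Lambda_B$ is simply connected unless $n=d_B=|B|=2$, when it is a circle. The join of a connected complex with a nonempty one is simply connected. Hence $\Lambda$ is simply connected except in one case: $n=2$, all coordinates lie in open triangles, and the only coincidence is $z_a=z_b$. Then $\Lambda$ is the loop in which $z_a$ circles $z_b$.

This loop is null-homotopic in $\Conf_r(Y)$. Since the vertex links are connected, any two triangles are joined by a chain of triangles in which consecutive ones share an edge. Move the circling pair along such a chain, avoiding the vertices and the other points, until it first reaches an edge contained in at least three triangles. There, let $z_b$ sit on the edge while $z_a$ circles it in two of the triangles. Push $z_b$ into a third triangle and contract the circle.
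\end{proof}

\subsection{The Vanishing Theorem}

\begin{proposition}\label{vanishing}
If $P$ is an $\F$-transversal, then $(\Conf_r(X\setminus P),\cO^{\boxtimes r})$ vanishes below $r$.
\end{proposition}

\begin{proof}
Suppose first that $n=1$. The part of $X\setminus P$ where $\cO\ne0$ is an open subset consisting of disjoint open intervals, and $\cO$ is constant on each of them. The configuration space of this subset is a disjoint union of open $r$-cells, which proves the claim. So let $n\ge2$. Since $\cO$ is supported on the union of the closed $n$-simplices, we may assume that $X$ is pure.

\emph{Step 1: splitting the vertices.} Form a complex $\widehat X$ by splitting each vertex of $X$ into one vertex for each component of its link. Let $\nu:\widehat X\to X$ be the projection. Because $n\ge2$, the stalk $\cO_v$ is the direct sum of the stalks of $\cO_{\widehat X}$ at the points of $\nu^{-1}(v)$. If $v\notin P$, at most one summand is nonzero. Otherwise Lemma \ref{points} would make $v$ a $p$-essential point (for every $p$, if $\F=\Q$).

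Let $Y$ be obtained from $\widehat X$ by deleting $\nu^{-1}(P)$ and all vertices with zero stalk. Then $f=\nu|_Y:Y\to X\setminus P$ is injective, and $f_!\cO_Y=\cO|_{X\setminus P}$. The preimage of $\Conf_r(X\setminus P)$ in $Y^r$ is $\Conf_r(Y)$. By the projection formula, it suffices to show that $(\Conf_r(Y),\cO^{\boxtimes r})$ vanishes below $r$.

The image under $\nu$ of a $p$-essential set is $p$-essential, because $\nu_*(\cO_{\widehat X}^{\otimes j})$ is a subsheaf of $\cO_X^{\otimes j}$. Since $P$ is a transversal, Lemma \ref{untwist} applied to $\widehat X$ shows that
\begin{equation}\label{nosections}
(Y,\cO^{\otimes j})\text{ vanishes below $1$, for every }j\ge1 .
\end{equation}
The space $\Conf_r(Y)$ is a disjoint union of products of configuration spaces of components of $Y$. By Lemma \ref{formal}(3), we may assume that $Y$ is connected.

\emph{Step 2: surfaces.} Suppose that $n=2$ and no edge of $Y$ lies in three triangles. Then $Y$ is a surface, and $\cO$ is the orientation sheaf of its interior $Y^\circ$, extended by zero. By \eqref{nosections} with $j=2$, the surface $Y^\circ$ is not compact. By \cite{FaN}, $\Conf_r(Y^\circ)$ is an $r$-fold iterated fibration whose fibers are homotopy equivalent to graphs. So its homology with local coefficients vanishes above degree $r$. Poincar\'e duality for this $2r$-manifold gives the claim.

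\emph{Step 3: the remaining case.} By Lemma \ref{extend}, we need only consider local systems $M$ defined on $Y^r$. We prove the stronger statement that
\[
H^i_c\big(\Conf_m(Y)\times Y^{r-m};\ (\cO^{\otimes j_1}\boxtimes\dots\boxtimes\cO^{\otimes j_r})\otimes M\big)=0\qquad(i<r)
\]
for all $1\le m\le r$, all $j_1,\dots,j_r\ge1$ and all such $M$. We use induction on $r$, and for fixed $r$ on $m$. The case $m=1$ follows from \eqref{nosections} and Lemma \ref{formal}(3).

The space $\Conf_{m+1}(Y)\times Y^{r-m-1}$ is open in $\Conf_m(Y)\times Y^{r-m}$. Its complement is the disjoint union of the sets $\{z_{m+1}=z_a\}$ for $a\le m$. Each of them is a copy of $\Conf_m(Y)\times Y^{r-1-m}$. On it the coefficient sheaf has the same form, with $j_a$ and $j_{m+1}$ replaced by their sum. By induction, the cohomology of the complement is zero in degrees less than $r-1$, and that of the whole space is zero in degrees less than $r$. The exact sequence \eqref{les} gives the statement for $m+1$.
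\end{proof}

\begin{corollary}\label{punctures}
Let $P$ be an $\F$-transversal and let $E\subset X$ be finite. Then $(\Conf_r(X\setminus E),\cO^{\boxtimes r})$ vanishes below $r-|P\setminus E|$.
\end{corollary}

\begin{proof}
Stratify by which coordinates sit at which points of $P\setminus E$. A stratum with $s$ such coordinates is a copy of $\Conf_{r-s}(X\setminus(P\cup E))$. On it the sheaf is $\cO^{\boxtimes(r-s)}$ tensored with a vector space. Since $P\cup E$ is a transversal, Proposition \ref{vanishing} and Lemma \ref{formal}(1) apply.
\end{proof}

\subsection{From Local Cycles to Homology}

\begin{theorem}\label{upper}
For all $k$,
\[
\hdim\Conf_k(X)=\hdim\big(\Conf_k(X)/\Sigma_k\big)\le(n-1)k+c(X).
\]
Moreover, if there is an $\F$-transversal with $c$ points, then there is an injection
\begin{equation}\label{injection}
H^{k-c}_c(\Conf_k(X);\cO^{\boxtimes k})\hookrightarrow H_{(n-1)k+c}(\Conf_k(X);\F).
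\end{equation}
\end{theorem}

\begin{proof}
Let $P$ be an $\F$-transversal with $c$ points. Let $D=\omega_X[-n]$ be the shifted dualizing complex. Its cohomology sheaves $\mathcal H^q$ vanish for $q<0$, and $\mathcal H^0=\cO$. By \eqref{duality},
\[
H_i(\Conf_k(X);M)\cong H_c^{nk-i}(\Conf_k(X);D^{\boxtimes k}\otimes M)
\]
for every local system $M$ of $\F$-vector spaces. The truncations of $D$ give $D^{\boxtimes k}$ a finite filtration with graded pieces
\[
(\mathcal H^{q_1}\boxtimes\dots\boxtimes\mathcal H^{q_k})[-q_1-\dots-q_k].
\]

Consider a piece in which exactly $r$ of the $q_a$ are zero, and project $\Conf_k(X)$ to the other $k-r$ coordinates. Each fiber has the form $\Conf_r(X\setminus E)$ with $E$ finite, and on it the sheaf is $\cO^{\boxtimes r}$ tensored with a vector space. Apply Corollary \ref{punctures} and Lemma \ref{formal}(2). The piece, tensored with $M$, has no compactly supported cohomology in degrees less than
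\[
(r-c)+\sum_aq_a\ \ge\ k-c .
\]
Hence $H_i(\Conf_k(X);M)=0$ for $i>(n-1)k+c$. The cone of $\cO^{\boxtimes k}\to D^{\boxtimes k}$ is built from the pieces with $r<k$, so it has no cohomology in degree $k-c-1$. This gives \eqref{injection}.

By Lemma \ref{transversal}, we now know that $H_i(\Conf_k(X);M)=0$ for $i>(n-1)k+c(X)$ whenever $M$ is a local system over a prime field. A local system of torsion groups is a filtered colimit of finite extensions of such systems, so the same holds for it. A torsion-free system $M$ embeds in $M\otimes\Q$ with torsion cokernel, so the same holds for it too. Every local system is an extension of these two kinds. The statement about the quotient by $\Sigma_k$ is Lemma \ref{wall}(1).
\end{proof}

\section{The Lower Bound}\label{lower_bound}

Fix a prime $p$ with $c_p(X)=c(X)=c$, and let $\F=\F_p$. Let $P$ consist of one point from each minimal $p$-essential set, and put $X^\circ=X\setminus P$. For $x\in P$, let
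\[
\partial_x:\cO_x\longrightarrow H^1_c(X^\circ;\cO)
\]
be the connecting map of the open subset $X^\circ\subset X^\circ\cup\{x\}$. Its kernel consists of the germs at $x$ of the $n$-cycles supported in $X^\circ\cup\{x\}$. By the homology sequence of the same pair, this is also the kernel of $\widetilde H_{n-1}(\Lk(x);\F)\to\widetilde H_{n-1}(X^\circ;\F)$.

\subsection{Classes from Sections}

\begin{definition}
A section $\xi$ of $\cO^{\otimes j}$ is \emph{admissible at $x\in P$}, of \emph{weight} $j$, if its support meets $P$ only in $x$ and
\[
(1\otimes\partial_x^{\otimes(j-1)})(\xi_x)\ne0\quad\text{in}\quad \cO_x\otimes H^1_c(X^\circ;\cO)^{\otimes(j-1)} .
\]
\end{definition}

\begin{lemma}\label{admissible}
There is an admissible section at every $x\in P$.
\end{lemma}

\begin{proof}
If $\partial_x$ is injective, take any section whose support is the minimal essential set containing $x$. Otherwise there is an $n$-cycle in $X^\circ\cup\{x\}$ with nonzero germ at $x$. It is admissible of weight $1$.
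\end{proof}

We regard a section of weight $j$ as a cluster of $j$ coinciding points, and pull the points apart one at a time.

\begin{proposition}\label{classes}
Let $Q=\{x_1,\dots,x_q\}\subset P$, and let $\xi_i$ be admissible at $x_i$ of weight $j_i$. Then, for $k=j_1+\dots+j_q$,
\[
H_c^{k-q}(\Conf_k(X^\circ\cup Q);\cO^{\boxtimes k})\ne0 .
\]
\end{proposition}

\begin{proof}
The supports of the $\xi_i$ are compact subsets of $X^\circ\cup Q$. They are pairwise disjoint, since a nonempty intersection would be an essential set missing $P$.

Choose $\ell:\{1,\dots,k\}\to\{1,\dots,q\}$ with $\ell(i)=i$ for $i\le q$ and $|\ell^{-1}(i)|=j_i$. For $q\le m\le k$ put
\[
Y_m=\{z\in(X^\circ\cup Q)^k\mid z_1,\dots,z_m\text{ are distinct, and }z_a=z_{\ell(a)}\text{ for }a>m\}.
\]
All cohomology groups below have coefficients in the restriction of $\cO^{\boxtimes k}$. The union $Y_m\cup Y_{m+1}$ is locally closed in $X^k$, and $Y_m$ is its closed subset $\{z_{m+1}=z_{\ell(m+1)}\}$. So there are connecting maps $H^i_c(Y_m)\to H^{i+1}_c(Y_{m+1})$. Since the supports are disjoint, $\xi_1\boxtimes\dots\boxtimes\xi_q$ is an element of $H^0_c(Y_q)$. Let $\alpha\in H^{k-q}_c(Y_k)$ be its image under the composite of the connecting maps. As $Y_k=\Conf_k(X^\circ\cup Q)$, it suffices to show that $\alpha\ne0$.

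Let $Y'_m\subset Y_m$ be the closed subset where $z_i=x_i$ for all $i\le q$. It is a copy of $\Conf_{m-q}(X^\circ)$. It is open in the set $Y''_m\cong(X^\circ)^{m-q}$ obtained by allowing $z_{q+1},\dots,z_m\in X^\circ$ to coincide. Likewise $Y'_m\cup Y'_{m+1}$ is closed in $Y_m\cup Y_{m+1}$ and open in
\[
Y''_m\cup Y''_{m+1}\cong(X^\circ)^{m-q}\times(X^\circ\cup\{x_{\ell(m+1)}\}).
\]
So the maps $H^*_c(Y_m)\to H^*_c(Y'_m)\to H^*_c(Y''_m)$ commute with the connecting maps. By the K\"unneth formula, the connecting map from $Y''_m$ to $Y''_{m+1}$ applies $\pm\partial_{x_{\ell(m+1)}}$ to the tensor factor numbered $m+1$. Hence the image of $\alpha$ in $H^{k-q}_c(Y''_k)$ is, up to sign and the order of the factors,
\[
\bigotimes_{i=1}^q\,(1\otimes\partial_{x_i}^{\otimes(j_i-1)})\big((\xi_i)_{x_i}\big).
\]
This is nonzero.
\end{proof}

\begin{theorem}\label{attained}
Choose an admissible section at each point of $P$, and let $k$ be the sum of their weights. Then $H_{(n-1)k+c}(\Conf_k(X);\F_p)\ne0$. In particular, equality holds in \eqref{bound} for some $k\ge0$. It holds for infinitely many $k$ if some $\partial_x$ is injective.
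\end{theorem}

\begin{proof}
Combine Lemma \ref{admissible}, Proposition \ref{classes} for $Q=P$, and \eqref{injection}. If $\partial_x$ is injective, every tensor power of an admissible section at $x$ is admissible.
\end{proof}

When $c=0$ this construction gives $k=0$, where $\Conf_0(X)$ is a point. Theorem \ref{mainB} is now proved.

\subsection{Adding Points at an Essential Point}

\begin{theorem}\label{stable}
Suppose that $v\in P$ is a $p$-essential point with $\partial_v\ne0$. Then
\[
H_{(n-1)k+c}(\Conf_k(X);\F_p)\ne0
\]
for all sufficiently large $k$. For these $k$, equality holds in \eqref{bound}.
\end{theorem}

We need some preparation. Points will be labeled by arbitrary finite sets, and label sets that appear together are understood to be disjoint. For an open set $Y\subset X$ write $A^i_I(Y)=H^i_c(\Conf_I(Y);\cO^{\boxtimes I})$. Put
\[
X'=X\setminus\{v\},\qquad B_I=A_I^{|I|-c+1}(X').
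\]

Let $L$ be the link of $v$. For $0<\varepsilon<1$, let $N_\varepsilon$ be the open star of $v$ scaled by $\varepsilon$, so that $N_\varepsilon\setminus v=L\times(0,\varepsilon)$. A \emph{shell} is a subset $R=L\times(s,s')$. Each $u\in\cO_v$ extends uniquely to a section over the open star. Multiplying this section by the generator of $H^1_c((s,s'))$ gives a class $u_R\in H^1_c(R;\cO)$. These classes are compatible with inclusions of shells. We orient the intervals so that $u_R$ represents the image of $u$ under the connecting map of $N_\varepsilon\setminus v\subset N_\varepsilon$. In particular, $u_R$ maps to $\partial_vu$ in $H^1_c(X^\circ;\cO)$.

A \emph{word} on a label set $J$ is a sequence $t=(u_1,a_1)\cdots(u_j,a_j)$, where $u_i\in\cO_v$ and $a_1,\dots,a_j$ enumerate $J$. Regarding words as multilinear in the $u_i$, we get a vector space $T(J)$ of dimension $j!\,(\dim\cO_v)^j$. Choose disjoint shells $R_1,\dots,R_j\subset N_\varepsilon$, numbered from the inside out. Extending $(u_1)_{R_1}\times\dots\times(u_j)_{R_j}$ by zero, with the point labeled $a_i$ in $R_i$, defines a linear map
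\[
\theta:T(J)\longrightarrow A^j_J(N_\varepsilon\setminus v).
\]
It does not depend on the shells, because any two choices are connected by a chain of inclusions. By rescaling, its kernel does not depend on $\varepsilon$.

We have $A^*_I(X')=\varinjlim_\varepsilon A^*_I(X\setminus\overline N_\varepsilon)$. Represent $\beta\in B_I$ by a class $\beta_\varepsilon$ for small $\varepsilon$, and define $t\cdot\beta\in B_{J\sqcup I}$ by extending $\theta(t)\times\beta_\varepsilon$ by zero. This is well defined, and $t\cdot(t'\cdot\beta)=(tt')\cdot\beta$.

The complement of $\Conf_I(X')$ in $\Conf_I(X)$ is the disjoint union of the sets $\{z_a=v\}$. So \eqref{les} gives an exact sequence
\begin{equation}\label{vertex}
A_I^{|I|-c}(X)\longrightarrow\bigoplus_{a\in I}\cO_v\otimes B_{I\setminus a}\longrightarrow B_I .
\end{equation}
The second map sends $u\otimes\beta$ in the summand $a$ to $(u,a)\cdot\beta$. This follows from naturality for the open subsets $N_\varepsilon\times\Conf_{I\setminus a}(X\setminus\overline N_\varepsilon)$. Decompositions of this kind appear in \cite{Gal} and, for graphs, in \cite{ADK}.

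\begin{lemma}\label{relation}
If $|J|$ is large, then $\theta$ has a nonzero kernel on $T(J)$.
\end{lemma}

\begin{proof}
Put $j=|J|$ and $d=\dim\cO_v$, and let $b$ be the number of edges at $v$. Let $\cO'\subset\cO$ be the image of the constant sheaf $\cO_v$ on $N_\varepsilon\setminus v$. By Lemma \ref{points}, its stalks on the edges have dimension at most $d-1$. The map $\theta$ factors through
\[
H^j_c(\Conf_J(N_\varepsilon\setminus v);(\cO')^{\boxtimes J}).
\]
We estimate this group by filtering by Fox--Neuwirth cells, on each of which the sheaf is constant. By Lemma \ref{cells}(2), the cells of dimension $j$ are those with all points on the $b$ edges. There are $j!\binom{j+b-1}{j}$ of them. So the group has dimension at most
\[
j!\binom{j+b-1}{j}(d-1)^j ,
\]
which is less than $j!\,d^j=\dim T(J)$ for large $j$.
\end{proof}

\begin{lemma}\label{cancel}
Let $w\in\cO_v$ satisfy $\partial_vw\ne0$. If $f\in T(J)$ and $\beta\in B_I$ satisfy $f\cdot\beta\ne0$, then $f\,(w,a)\cdot\beta\ne0$ for a new label $a$.
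\end{lemma}

\begin{proof}
Put $I'=J\sqcup I$. For an injection $\lambda:P\setminus v\to I'$, let $F_\lambda\subset\Conf_{I'}(X')$ be the closed subset where $z_{\lambda(x)}=x$ for all $x\in P\setminus v$. These subsets are disjoint. The complement of their union is stratified by copies of $\Conf_{|I'|-s}(X^\circ)$ with $s\le c-2$. By Proposition \ref{vanishing}, it has no cohomology in degree $|I'|-c+1$. Hence $f\cdot\beta$ has a nonzero restriction $\gamma$ to some $F_\lambda$.

Let $F^+_\lambda\subset\Conf_{I'\sqcup a}(X')$ be the closed subset defined by the same equations. It is open in $F_\lambda\times X^\circ$. Choose $\beta_\varepsilon$ and a shell $R\subset N_\varepsilon$, and compute $\theta(f)$ with shells closer to $v$ than $R$. Then $f\cdot\beta$ is represented by $\theta(f)\times\beta_\varepsilon$, and $f\,(w,a)\cdot\beta$ is represented by $\theta(f)\times w_R\times\beta_\varepsilon$. Restrict the latter class to $F^+_\lambda$ and extend it by zero to $F_\lambda\times X^\circ$. The result is $\pm\gamma\times\partial_vw$, which is nonzero.
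\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
By Lemma \ref{admissible} and Proposition \ref{classes} for $Q=P\setminus v$, there are a label set $I_0$ and a nonzero class $\beta\in B_{I_0}$. If $c=1$, take $I_0=\emptyset$ and $\beta=1$.

Call $r\in T(J)$ \emph{null} if $rt\cdot\beta=0$ for every word $t$, including the empty word. Nonzero null elements exist by Lemma \ref{relation}. Choose one, $r$, with $|J|$ as small as possible. Then $J\ne\emptyset$, since $\beta\ne0$. Fix a basis $(u_s)$ of $\cO_v$ and write
\[
r=\sum_{a\in J}\sum_s\,(u_s,a)\,r_{a,s},\qquad r_{a,s}\in T(J\setminus a).
\]
Some $r_{a_0,s_0}$ is nonzero, and by minimality it is not null. So $r_{a_0,s_0}t\cdot\beta\ne0$ for some word $t$. After relabeling, we may assume that $t$ does not use $a_0$.

Choose $w$ with $\partial_vw\ne0$. For $m\ge0$, let $t_m$ be $t$ followed by $m$ letters $w$ with new labels. By Lemma \ref{cancel} and induction, $r_{a_0,s_0}t_m\cdot\beta\ne0$. Let $I$ consist of $J$, $I_0$ and the labels of $t_m$. Then
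\[
\sum_{a\in J}\sum_s u_s\otimes(r_{a,s}t_m\cdot\beta)\ \in\ \bigoplus_{a\in I}\cO_v\otimes B_{I\setminus a}
\]
is nonzero. Its image in $B_I$ is $rt_m\cdot\beta=0$. By \eqref{vertex}, $A_I^{|I|-c}(X)\ne0$. As $m$ varies, $|I|$ runs through all sufficiently large integers. The theorem follows from \eqref{injection}.
\end{proof}

\section{Examples}\label{examples}

Explicit ranges come from the following observation. Suppose that the link of $v$ carries nonzero $(n-1)$-cycles $u,u'$ with disjoint supports, and that $\partial_vu'\ne0$. Then $u\otimes(u')^{\otimes(j-1)}$ is admissible at $v$ for every $j\ge2$, so Theorem \ref{attained} applies with any such weight at $v$.

\begin{corollary}\label{allvertices}
Suppose that $X$ has $V$ vertices, all of them $p$-essential for one prime $p$. Then
\[
\hdim\Conf_k(X)=(n-1)k+V
\]
for all large $k$, so the complex of Theorem \ref{spine} has minimal dimension. If every vertex link carries two disjoint nonzero mod $p$ cycles of dimension $n-1$, this holds for all $k\ge2V$.
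\end{corollary}

\begin{proof}
Here $c(X)=V$ and $P$ is the set of vertices. A nonzero $n$-cycle contains at least two vertices, so every $\partial_v$ is injective. Apply Theorem \ref{stable} and the observation above.
\end{proof}

\begin{example}
By Lemma \ref{points}, Corollary \ref{allvertices} applies to the $n$-skeleton of a simplex with $V\ge n+3$ vertices. If $V\ge2n+3$, each link contains the boundaries of two disjoint $n$-simplices, which gives the range $k\ge2V$.

It also applies to every \emph{thick} $2$-complex, that is, a pure $2$-dimensional simplicial complex in which each edge lies in at least three triangles. Indeed, after any one vertex is deleted from a link, the remaining graph has minimal valence at least $2$ and so contains a cycle.
\end{example}

\begin{example}
Let $X$ be a connected compact complex curve whose singularities are $\delta\ge2$ nodes. The link of a node consists of two disjoint circles, so the nodes are essential. An essential set that meets the smooth locus contains an irreducible component, and hence a node. Thus $c(X)=\delta$.

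Since $\delta\ge2$, some irreducible component contains at least two branches at nodes. Let $u'$ be the circle of one of these branches, at the node $v$. A $2$-cycle with germ $u'$ at $v$ would contain the whole component, and so would pass through another node or through the second branch at $v$. Hence $\partial_vu'\ne0$. Every other node has an admissible section of weight $1$ or $2$. Therefore $\hdim\Conf_k(X)=k+\delta$ for $k\ge2\delta$.
\end{example}

\begin{example}
The dunce hat has one cell in each of the dimensions $0,1,2$, and $\cO$ is constant on each cell. So every essential set contains the vertex. The link of the vertex consists of two disjoint circles joined by an arc, and there are no $2$-cycles. Hence $\hdim\Conf_k(X)=k+1$ for $k\ge2$. For the disk, which is also contractible, the value is $k-1$.
\end{example}

\begin{example}\label{primes}
Let $X_p$ be the cone on two disjoint copies of the Moore space $S^1\cup_pe^2$. Form $X=X_p\vee X_q$ by identifying a point in the base of $X_p$ with a point in the base of $X_q$. This is a contractible $3$-complex. The sheaf $\cO$ vanishes on the bases and is constant along the open rays. Since supports are closed, only the two apexes can lie in an essential set. The apex of $X_p$ is essential for the prime $p$ and for no other prime. Hence, for $k\ge4$,
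\[
\hdim\Conf_k(X_p\vee X_q)=\begin{cases}2k+2,&p=q,\\ 2k+1,&p\ne q.\end{cases}
\]
\end{example}

\begin{example}\label{bouquet}
Let $X=S^n\vee S^n$ with $n\ge2$. The wedge point $v$ is the only minimal essential set, and $\partial_v=0$. For $j\ge1$ we have $\hdim\Conf_j(X\setminus v)=(n-1)(j-1)$. Decomposing $\Conf_k(X)$ according to whether $v$ is occupied, we get
\[
\hdim\Conf_k(X)\le n+(n-1)(k-2)<(n-1)k+1\qquad(k\ge2).
\]
So the condition on the link in Theorem \ref{mainC} cannot be omitted.
\end{example}

\begin{remark}\label{slope}
Every $n$-dimensional polyhedron $X$ contains a copy of $\R^n$. The covering $\Conf_k(\R^n)\to\Conf_k(\R^n)/\Sigma_k$ has reduced sectional category at least $(n-1)(k-\alpha(k))$, where $\alpha(k)$ is the number of ones in the binary expansion of $k$ \cite{Rot}. So every equivariant model for $\Conf_k(X)$ has at least this dimension. Together with Theorem \ref{upper} and Lemma \ref{wall}, this shows that $\hdim\Conf_k(X)/k\to n-1$ for every $X$.
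\end{remark}

\appendix

\section{Cohomology with Compact Supports}\label{sheaves}

Our reference is \cite[Chapters II and III]{KaS}. All spaces are locally compact polyhedra of finite dimension, and all sheaves are sheaves of $\F$-vector spaces.

For a closed subset $Z\subset Y$ with open complement $U$, there is an exact sequence
\begin{equation}\label{les}
\cdots\to H^{i-1}_c(Z;G)\to H^i_c(U;G)\to H^i_c(Y;G)\to H^i_c(Z;G)\to\cdots .
\end{equation}
It is natural for restriction to closed subsets of $Y$ and for extension by zero from open subsets of $Y$. It is compatible with cross products, up to sign. Cohomology with compact supports satisfies the K\"unneth formula and commutes with increasing unions of open sets.

\begin{lemma}\label{formal}
\begin{enumerate}
\item If $Y$ has a finite filtration by closed subsets, and $G$ restricted to each successive difference vanishes below $r$, then $(Y,G)$ vanishes below $r$.
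\item If $G$ restricted to each fiber of a map $f:Y\to Y'$ vanishes below $r$, then $(Y,G)$ vanishes below $r$.
\item If $(Y_i,G_i)$ vanishes below $r_i$ for $i=1,2$, then $(Y_1\times Y_2,G_1\boxtimes G_2)$ vanishes below $r_1+r_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{les}. For (2), the stalks of $R^bf_!(G\otimes M)$ are the groups $H^b_c$ of the fibers, and we apply the Leray spectral sequence.

For (3), let $f$ be the projection to $Y_1$. Over a contractible open subset of $Y_1$, a local system $M$ is pulled back from $Y_2$. By base change and the projection formula,
\[
R^bf_!\big((G_1\boxtimes G_2)\otimes M\big)=G_1\otimes W^b
\]
for local systems $W^b$, which are zero for $b<r_2$. Apply the Leray spectral sequence again.
\end{proof}

Given a locally finite triangulation of $Y$, the dualizing complex $\omega_Y$ is represented by the complex whose term in degree $-i$ is the sum of the constant sheaves on the closed $i$-simplices. The stalk at $y$ of its cohomology in degree $-i$ is $H_i(Y,Y\setminus y;\F)$. Tensoring with a local system $M$ of any rank and taking compactly supported sections gives the simplicial chains with coefficients in $M$. Hence
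\begin{equation}\label{duality}
H_i(Y;M)\cong H_c^{-i}(Y;\omega_Y\otimes M).
\end{equation}
The dualizing complex is compatible with restriction to open subsets, and $\omega_{Y\times Y'}\cong\omega_Y\boxtimes\omega_{Y'}$.

\section{Homological Dimension}\label{dimension}

We use the following theorem of Wall \cite{Wal}. Let $B$ be a connected finite complex and let $m\ge3$. Suppose that the universal cover of $B$ has no homology above degree $m$, and that $H^{m+1}(B;M)=0$ for all local systems $M$. Then $B$ is homotopy equivalent to a finite complex of dimension at most $m$.

\begin{lemma}\label{wall}
Let $X$ be a compact polyhedron of positive dimension, and let $m=\hdim\Conf_k(X)$.
\begin{enumerate}
\item We have $\hdim(\Conf_k(X)/\Sigma_k)=m$.
\item If $m\ge3$, then $\Conf_k(X)$ is $\Sigma_k$-homotopy equivalent to a finite free $\Sigma_k$-complex of dimension $m$.
\end{enumerate}
\end{lemma}

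\begin{proof}
Let $\pi:\Conf_k(X)\to B$ be the quotient map. By Theorem \ref{spine}, $B$ has the homotopy type of a finite complex.

For a local system $M'$ on $\Conf_k(X)$ we have $H_i(\Conf_k(X);M')=H_i(B;\pi_*M')$, so $\hdim B\ge m$. Conversely, a local system $M$ on $B$ embeds in $\pi_*\pi^*M$. For $i>m$, the group $H_i(B;M)$ is therefore a quotient of $H_{i+1}(B;\pi_*\pi^*M/M)$. It vanishes by descending induction on $i$. This proves (1).

For (2), let $C_*$ be the chain complex of the universal cover of a component of a finite model for $B$. Put $N=\operatorname{coker}(C_{m+1}\to C_m)$. By (1), $C_{\ge m}$ is a free resolution of $N$ over the group ring, and $\operatorname{Tor}_1(M,N)=0$ for all modules $M$. So $N$ is flat and finitely presented, and hence projective. The cohomology in degree $m+1$ is then $\operatorname{Ext}^1(N,M)=0$. Apply Wall's theorem to each component and pull back the covering.
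\end{proof}

\end{document}
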